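\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}

\theoremstyle{definition}
\newtheorem*{definitionstar}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\def\eps{\varepsilon}
\def\es{\emptyset}
\def\sm{\setminus}
\def\ce{\coloneqq}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\K{\mathcal{K}}
\def\M{\mathcal{M}}
\def\R{\mathcal{R}}
\def\U{\mathcal{U}}
\def\V{\mathcal{V}}
\def\Z{\mathcal{Z}}

\title{Maximal 3-wise Intersecting Families:\\ the Minimum Size for Every $n$, and Sharp Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

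\begin{abstract}
A family of subsets of $\{1,\ldots,n\}$ is \emph{maximal $3$-wise intersecting} if any three of its members share an element and no larger family containing it has this property. The problem of finding the smallest such family goes back to Erd\H{o}s and Kleitman, and was solved for sufficiently large $n$ by Balogh, Chen, Hendrey, Lund, Luo, Tompkins and Tran. We solve it for every $n$: when $n\ge4$, the minimum size is $2^{\lfloor n/2\rfloor}+2^{\lceil n/2\rceil}-3$, and only balanced pairs of linked cubes attain it.

For large $n$, we also determine the minimum size of a maximal $3$-wise intersecting family which is not a pair of linked cubes. It is $3\cdot2^{n/2}-11$ for even $n$ and $2^{(n+3)/2}-7$ for odd $n$.
\end{abstract}

\section{Introduction}

Let $[n]\ce\{1,\ldots,n\}$, and let $2^V$ be the power set of a set $V$. For $X\subseteq[n]$ and $\F\subseteq2^{[n]}$, put $X^c\ce[n]\sm X$ and $\bar\F\ce\{F^c:F\in\F\}$. We abbreviate $X\cup\{v\}$ and $X\sm\{v\}$ to $X+v$ and $X-v$. Throughout,
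\[
c_n\ce2^{\lfloor n/2\rfloor}+2^{\lceil n/2\rceil},\qquad\text{so that}\qquad c_n=2c_{n-2}.
\]

\begin{definitionstar}
A family $\F\subseteq2^{[n]}$ is \emph{$k$-wise intersecting} if any $k$ of its members, not necessarily distinct, have a common element. It is \emph{maximal} if it is properly contained in no $k$-wise intersecting family on $[n]$. (Repetitions are allowed as in \cite{seven,janzer}.)
\end{definitionstar}

\begin{definitionstar}
Let $S\subseteq[n]$ with $2\le|S|\le n-2$. The sets which properly contain $S$ or properly contain $S^c$ form a \emph{pair of linked cubes}. This is a maximal $3$-wise intersecting family of size $2^{|S|}+2^{n-|S|}-3$. It is \emph{balanced} if $|S|$ and $|S^c|$ differ by at most one.
\end{definitionstar}

How small can a maximal $k$-wise intersecting family be? This was asked by Erd\H{o}s and Kleitman~\cite{EK} in 1974. For fixed $k$ the order of magnitude is $2^{n/(k-1)}$, by a lower bound of Hendrey, Lund, Tompkins and Tran~\cite{HLTT} and a construction of Janzer~\cite{janzer}. For $k=3$, the minimum families were shown to be the balanced pairs of linked cubes in \cite{HLTT} for sufficiently large even $n$, and by Balogh, Chen and Luo~\cite{BCL} for sufficiently large odd $n$. The two papers were merged into \cite{seven}. Their proofs go through asymptotic stability for disjointness graphs, in the manner of Ellis and Sudakov~\cite{ES}, and so need $n$ to be large. We remove this assumption.

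\begin{theorem}\label{thm:main}
For every $n\ge4$, a maximal $3$-wise intersecting family on $[n]$ has at least $c_n-3$ members, with equality if and only if it is a balanced pair of linked cubes.
\end{theorem}

For $n\le3$, the members of a $3$-wise intersecting family have a common element, so every maximal family has size $2^{n-1}$. Thus the case $k=3$ is settled for all $n$.

The stability theorem of \cite{seven} says that a maximal $3$-wise intersecting family of size $(1+o(1))c_n$ differs from a balanced pair of linked cubes in $o(c_n)$ sets. Our second result finds the exact size at which the first family other than a pair of linked cubes appears.

\begin{theorem}\label{thm:gap}
Let $n$ be sufficiently large. Among maximal $3$-wise intersecting families on $[n]$ which are not pairs of linked cubes, the minimum size is
\[
c_{n+1}-11=3\cdot2^{n/2}-11\quad\text{if $n$ is even},\qquad c_{n+1}-7=2^{(n+3)/2}-7\quad\text{if $n$ is odd}.
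\]
For even $n$, the family attaining it is unique up to a permutation of $[n]$.
\end{theorem}

Comparing with unbalanced pairs of linked cubes, we see that the second smallest size of a maximal $3$-wise intersecting family is $5\cdot2^{n/2-1}-3$ for large even $n$ and $2^{(n+3)/2}-7$ for large odd $n$.

We do not use disjointness graphs. Instead we exploit that $\bar\F$ is a \emph{down-set}, that is, closed under taking subsets. For $\A,\B\subseteq2^V$, let
\[
\A\vee\B\ce\{X\cup Y:X\in\A,\ Y\in\B\},\qquad \delta(\A)\ce2^{|V|}-|\A\vee\A|.
\]
The main step towards Theorem~\ref{thm:main} is the following inequality. It does not mention maximality, which makes it suitable for induction.

\begin{theorem}\label{thm:down}
If $n\ge8$ and $\G\subseteq2^{[n]}$ is a down-set containing all sets of size at most two, then $|\G|+\delta(\G)\ge c_n+7$.
\end{theorem}

Section~\ref{sec:down} contains the proof of Theorem~\ref{thm:down}, from which Theorem~\ref{thm:main} is derived in Section~\ref{sec:main}. Theorem~\ref{thm:gap} is proved in Section~\ref{sec:gap}.

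\section{Proof of Theorem~\ref{thm:down}}\label{sec:down}

The \emph{density} of $\A\subseteq2^V$ is $\mu(\A)\ce|\A|/2^{|V|}$. We use two classical results.

\begin{lemma}[Harris~\cite{harris}, Kleitman~\cite{kleitman}]\label{lem:HK}
If $\A,\B\subseteq2^V$ are down-sets, then $\mu(\A\cap\B)\ge\mu(\A)\mu(\B)$, or equivalently
\[
1-\mu(\A\cup\B)\ge(1-\mu(\A))(1-\mu(\B)).
\]
If $\A$ is a down-set and $\B$ is closed under taking supersets, then $\mu(\A\cap\B)\le\mu(\A)\mu(\B)$.
\end{lemma}

The second is the edge-isoperimetric inequality for the cube, applied to a down-set.

\begin{lemma}[\cite{harper,hart}]\label{lem:iso}
The members of a non-empty down-set $\A$ have average size at most $\frac12\log_2|\A|$.
\end{lemma}

If $\A$ and $\B$ are down-sets, then so is $\A\vee\B$, and each of its members is a disjoint union of some $X\in\A$ and $Y\in\B$. Let $\partial_v\A$ be the number of $X\in\A$ with $X+v\notin\A$. Exactly $(|\A|-\partial_v\A)/2$ members of $\A$ contain $v$. The next proof borrows from \cite{HLTT,BCL} the idea of choosing the representation with the fewest misplaced elements.

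\begin{lemma}\label{lem:exchange}
Let $\A,\B\subseteq2^V$ be down-sets and $\alpha,\beta\ge0$. Suppose that every $v\in V$ satisfies $\partial_v\A\le\alpha$ or $\partial_v\B\le\beta$. Then there are a partition $V=S\cup T$ and a choice of one representation $X\cup Y$, with $X\in\A$ and $Y\in\B$, for each member of $\A\vee\B$, such that each $X\not\subseteq S$ is used at most $\beta$ times and each $Y\not\subseteq T$ is used at most $\alpha$ times.
\end{lemma}

\begin{proof}
Let $S\ce\{v:\partial_v\A\le\alpha\}$ and $T\ce V\sm S$. Choose disjoint representations minimizing $|X\cap T|+|Y\cap S|$. Fix $X\not\subseteq S$ and $v\in X\cap T$. Every $Y$ chosen together with $X$ satisfies $Y+v\notin\B$, as otherwise we could move $v$ from $X$ to $Y$. So there are at most $\partial_v\B\le\beta$ such $Y$. The other statement is symmetric.
\end{proof}

Given $N$, put $u\ce2^{\lfloor N/2\rfloor}$ and
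\[
p_N(\sigma)\ce\begin{cases}\sigma^2/4&\text{if }0\le\sigma\le2u,\\ u(\sigma-u)&\text{if }\sigma\ge2u.\end{cases}
\]
This function is convex, with derivative $\min\{\sigma/2,u\}$. We have $c_N=2u$ for even $N$ and $c_N=3u$ for odd $N$. Hence $p_N(c_N)=2^N$ and $2^N/c_N\ge u/2$, and for $0\le e\le u$,
\begin{equation}\label{eq:p}
2^N-p_N(c_N-e)=\begin{cases}eu-e^2/4&\text{if $N$ is even},\\ eu&\text{if $N$ is odd}.\end{cases}
\end{equation}

\begin{lemma}\label{lem:two}
If $\A,\B$ are down-sets on an $N$-element set, then $|\A\vee\B|\le p_N(|\A|+|\B|)$.
\end{lemma}

\begin{proof}
Let $a\ce|\A|$, $b\ce|\B|$ and $\sigma\ce a+b$. As $|\A\vee\B|\le\min\{ab,2^N\}$, we may assume that $N$ is odd and $2u<\sigma<3u$. If $\min\{a,b\}\le u$, then $ab\le u(\sigma-u)$. So assume $u<a,b<2u$.

Suppose that some $v$ has $\partial_v\A>u$ and $\partial_v\B>u$. Then the number of members of $\A\vee\B$ containing $v$ is at most $\frac{a-u}2b+\frac{b-u}2a\le u(\sigma-2u)$. At most $2^{N-1}=u^2$ members avoid $v$, so the bound follows.

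Otherwise apply Lemma~\ref{lem:exchange} with $\alpha=\beta=u$. By symmetry we may assume $|S|<N/2$, so that $a_0\ce|\A\cap2^S|\le u$. Then
\[
|\A\vee\B|\le a_0b+(a-a_0)u=au+a_0(b-u)\le u(\sigma-u).\qedhere
\]
\end{proof}

\begin{definitionstar}
Let $\G\subseteq2^{[n]}$ be a down-set and let $x,y$ be distinct elements. Put $W\ce[n]-x-y$ and $N\ce n-2$. The \emph{decomposition of $\G$ at $x,y$} consists of the down-sets
\begin{align*}
\A&\ce\{X\subseteq W:X+x\in\G\},&\C&\ce\G\cap2^W,\\
\B&\ce\{X\subseteq W:X+y\in\G\},&\Z&\ce\{X\subseteq W:X+x+y\in\G\}
\end{align*}
on $W$. We write $\sigma\ce|\A|+|\B|$, and $\delta_{xy}$ for the number of sets outside $\G\vee\G$ which contain both $x$ and $y$.
\end{definitionstar}

With this notation,
\begin{equation}\label{eq:dec}
|\G|=|\C|+\sigma+|\Z|\qquad\text{and}\qquad\delta_{xy}=2^N-|(\A\vee\B)\cup(\Z\vee\C)|.
\end{equation}
For a suitable pair $x,y$, ignoring $\Z\vee\C$ costs only a constant factor.

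\begin{lemma}\label{lem:pair}
Let $n\ge10$, and let $\G\subseteq2^{[n]}$ be a down-set containing all singletons, with $|\G|\le c_n+6$. Then $\gamma\ce1-|\G|^2/(7\cdot2^n)\ge1/4$, and for some $x,y$ we have
\[
\delta_{xy}\ge\gamma\left(2^N-p_N(\sigma)\right).
\]
\end{lemma}

\begin{proof}
For $n\ge10$ we have $|\G|\le c_n+6\le3.2\cdot2^{(n-1)/2}$. This gives $\gamma\ge1/4$ and $\log_2|\G|\le n/2+1.18$. Let $x$ lie in the smallest number $d$ of members of $\G$. By Lemma~\ref{lem:iso},
\[
d\le\frac{|\G|\log_2|\G|}{2n}\le3.2\left(\frac14+\frac{0.59}n\right)2^{(n-1)/2}\le2^{(n-1)/2}.
\]
By the same lemma, the members of the down-set $\{X-x:x\in X\in\G\}$ have average size at most $(n-1)/4$. So some $y\ne x$ lies in at most $d/4$ of them.

Decompose at $x,y$. Then $|\Z|\le d/4$ and $|\B|\ge|\A|=d-|\Z|\ge3|\Z|$. Hence $|\C|+7|\Z|\le|\G|$, and
\[
|\Z\vee\C|\le|\Z||\C|\le|\G|^2/28=(1-\gamma)2^N.
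\]
By \eqref{eq:dec} and Lemma~\ref{lem:HK}, we get $\delta_{xy}\ge\gamma(2^N-|\A\vee\B|)$. Now apply Lemma~\ref{lem:two}.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:down}]
We use induction on $n$, and may assume $|\G|\le c_n+6$.

If $n=8$, then $37\le|\G|\le38$ and at most one member has three or more elements. So $\G\vee\G$ has no set of size at least six, and $\delta(\G)\ge37$. If $n=9$, then $46\le|\G|\le54$ and at most eight members have three or more elements. Two sets of size four would create nine such members. So $\G\vee\G$ has no set of size at least eight, and $\delta(\G)\ge10$. Both bounds suffice.

Let $n\ge10$, and decompose at the pair given by Lemma~\ref{lem:pair}. By convexity, if $\sigma<c_N$ then $p_N(\sigma)\le2^N\sigma/c_N$, and so
\[
\delta_{xy}\ge\frac{2^N}{4c_N}(c_N-\sigma)\ge c_N-\sigma.
\]
Thus $\sigma+\delta_{xy}\ge c_N$ in every case. A subset of $W$ outside $\C\vee\C$ is also outside $\G\vee\G$. Applying the induction hypothesis to $\C\subseteq2^W$, we obtain
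\[
|\G|+\delta(\G)\ge\big(|\C|+\delta(\C)\big)+(\sigma+\delta_{xy})\ge2c_N+7=c_n+7.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Call $\G\subseteq2^{[n]}$ \emph{saturated} if $\bar\G$ is maximal $3$-wise intersecting. In other words, $\G$ is maximal subject to no three of its members covering $[n]$. As noted in \cite{HLTT}, such a family is a down-set, and maximality gives
\begin{equation}\label{eq:dual}
X\in\G\iff X^c\notin\G\vee\G.
\end{equation}
For a partition $[n]=S\cup T$, let $\mathcal L(S,T)$ consist of the proper subsets of $S$ and the proper subsets of $T$. Pairs of linked cubes correspond to the saturated families $\mathcal L(S,T)$ with $|S|,|T|\ge2$. If a saturated family misses a singleton $\{v\}$, then it equals $2^{[n]-v}$ and has size $2^{n-1}$.

Let $n\ge4$ and let $\G$ be saturated with $|\G|\le c_n-3$. It suffices to show that $\G=\mathcal L(S,T)$ for some partition, since the size bound then forces the partition to be balanced. As $c_n-3<2^{n-1}$, all singletons are in $\G$. This settles $n=4$. If $n=5$, then $|\G|\le9$, so the remaining members of $\G$ are at most three pairs, no two of them disjoint. They are not contained in a star, because a full star of four pairs is allowed and $\G$ is maximal. So they form a triangle, as required. Assume now that $n\ge6$.

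\begin{claim}\label{clm:pair}
Some two-element set is not in $\G$.
\end{claim}

\begin{proof}
Suppose otherwise. Then $1+n+\binom n2\le c_n-3$, which forces $n\ge10$. Decompose at the pair given by Lemma~\ref{lem:pair}. Here $u\ge16$, and $\gamma\ge5/14$ because $c_n^2\le\frac92\cdot2^n$.

By \eqref{eq:dual}, we have $\delta(\C)=|\Z|$ and $\delta_{xy}=|\C|$. Theorem~\ref{thm:down} gives $|\C|+|\Z|\ge c_N+7$, and hence $\sigma\le c_N-10$. Since $\Z$ is non-empty, $|\C|\le2c_N-4-\sigma$. Lemma~\ref{lem:pair} therefore yields
\[
\phi(\sigma)\ce2^N-p_N(\sigma)-2.8\,(2c_N-4-\sigma)\le0.
\]
However, $\phi$ is concave, $\phi(0)>0$ because $2^N\ge8c_N$, and by \eqref{eq:p},
\[
\phi(c_N-10)=\begin{cases}4.4u-41.8&\text{if $N$ is even},\\1.6u-16.8&\text{if $N$ is odd}.\end{cases}
\]
Both values are positive, so $\phi>0$ on $[0,c_N-10]$, a contradiction.
\end{proof}

From now on we decompose at a pair $\{x,y\}\notin\G$, so $\Z=\es$. By \eqref{eq:dual}, for $X\subseteq W$ we have
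\begin{equation}\label{eq:dual2}
X\in\C\iff W\sm X\notin\A\vee\B.
\end{equation}

\begin{claim}\label{clm:C}
$|\C|\le c_N$.
\end{claim}

\begin{proof}
Otherwise $2\le\sigma\le c_N-4$. By \eqref{eq:dual2} and Lemma~\ref{lem:two}, we have $|\G|\ge\sigma+2^N-p_N(\sigma)$, and the right-hand side is non-increasing for $\sigma\ge2$. By \eqref{eq:p}, its value at $c_N-4$ is $c_N+4u-8$ for even $N$ and $c_N+4u-4$ for odd $N$. As $u\ge4$, this is at least $2c_N=c_n$, a contradiction.
\end{proof}

By \eqref{eq:dual}, there is a partition $W=S\cup T$ with $S,T\in\C$. The family $2^S\cup2^T\subseteq\C$ has at least $c_N-1$ members, and more than $c_N$ if $S$ or $T$ has at most one element. So $|S|,|T|\ge2$, and $\C$ has at most one further member. As $\C$ is a down-set, we can choose $s_0\in S$ and $t_0\in T$ with
\[
\A\cup\B\subseteq\C\subseteq2^S\cup2^T\cup\{\{s_0,t_0\}\}.
\]

Let $s\in S$ and $t\in T$ satisfy exactly one of $s=s_0$ and $t=t_0$. Every element of $W$ occurs in such a pair. By \eqref{eq:dual2}, the set $W-s-t$ is in $\A\vee\B$. It does not contain $\{s_0,t_0\}$, so one of $S-s$ and $T-t$ is in $\A$ and the other is in $\B$.

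Since $S\in\C$, we have $T\notin\A\vee\B$. So we cannot have $T-t\in\A$ and $T-t'\in\B$ with $t\ne t'$. After possibly swapping $x$ and $y$, it follows that $T-t\in\B\sm\A$ for all $t\in T$, and then $S-s\in\A$ for all $s\in S$. Thus $\G$ contains the saturated family $\mathcal L(S+x,T+y)$, and so equals it. This proves Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:gap}}\label{sec:gap}

We begin with the constructions. A down-set in which no three members cover $[n]$ is saturated provided that the complement of each minimal non-member is a union of two members.

\begin{definitionstar}
For odd $n\ge7$, write $[n]=P\cup Q\cup\{a\}$ with $|P|=|Q|=(n-1)/2$, and fix $v_0\in P$ and $w_0\in Q$. Let $\G_{\rm odd}$ consist of $\{v_0,w_0\}$ and of all sets $X$ and $X+a$ with $X\subsetneq P$ or $X\subsetneq Q$, except for $P-v_0+a$ and $Q-w_0+a$.

For even $n\ge8$, write $[n]=P\cup Q\cup\{s_1,s_2,t_1,t_2\}$ with $|P|=|Q|=n/2-2$. Let $\G_{\rm even}$ consist of all subsets of the sets
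\[
P+t_i,\qquad Q+s_i,\qquad P-v+s_1+s_2,\qquad Q-w+t_1+t_2\qquad(i\in[2],\ v\in P,\ w\in Q).
\]
\end{definitionstar}

\begin{lemma}\label{lem:constr}
The families $\G_{\rm odd}$ and $\G_{\rm even}$ are saturated, of sizes $c_{n+1}-7$ and $c_{n+1}-11$ respectively. Neither has the form $\mathcal L(S,T)$.
\end{lemma}

\begin{proof}
In both families the two-element members form a connected graph on $[n]$, which proves the last statement. Below, $v\in P$ and $w\in Q$.

We have $|\G_{\rm odd}|=2(c_{n-1}-3)-2+1=c_{n+1}-7$. A cover of $[n]$ which does not use $\{v_0,w_0\}$ needs four members, and $\{v_0,w_0\}^c$ is not covered by two. The minimal non-members are $P$, $Q$, $P-v_0+a$, $Q-w_0+a$, $\{v_0,w_0,a\}$ and the pairs $\{v,w\}\ne\{v_0,w_0\}$. Up to symmetry, their complements are
\[
(Q-w+a)\cup\{w\},\quad(Q-w_0)\cup\{v_0,w_0\},\quad(P-v_0)\cup(Q-w_0),\quad(P-v)\cup(Q-w+a),
\]
where $w\ne w_0$.

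In $\G_{\rm even}$, no member meets both $P$ and $Q$, seven meet neither, and $6(2^{|P|}-2)+3$ meet each one of them. The total is $3\cdot2^{n/2}-11$. In a cover by three members, one member contains $P$ or $Q$, so we may assume it is $P+t_1$. No member contains both an $s_i$ and a $t_j$. So one of the other two contains $s_1,s_2$ and avoids $Q+t_2$, and the last contains $Q+t_2$, which is impossible. Up to symmetry, the minimal non-members are $\{v,w\}$, $\{s_1,t_1\}$, $\{v,t_1,t_2\}$ and $P+s_1$. Their complements are
\begin{gather*}
(P-v+s_1+s_2)\cup(Q-w+t_1+t_2),\qquad(P+t_2)\cup(Q+s_2),\\
(P-v+s_1+s_2)\cup Q,\qquad(Q+s_2)\cup\{t_1,t_2\}.\qedhere
\end{gather*}
\end{proof}

For the lower bound we need structure for families which exceed the minimum size by a constant factor. This is outside the range of the stability results in \cite{ES,seven}, and is provided by the next lemma.

\begin{lemma}\label{lem:cubes}
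For all $K\ge1$ and $\eta\in(0,1)$, there is $\eps>0$ with the following property. If $\A,\B\subseteq2^V$ are down-sets with $|\A||\B|\le K2^{|V|}$ and $\mu(\A\vee\B)\ge1-\eps$, then some partition $V=S\cup T$ satisfies $|\A\cap2^S||\B\cap2^T|\ge(1-\eta)2^{|V|}$.
\end{lemma}

\begin{proof}
Let $\theta\ce\eta/(4K)$, and choose $j$ with $(1-\theta)^jK<1/2$. Take $\eps$ so small that it and its first $j$ iterates under $\xi\mapsto\sqrt{2\xi}$ are at most $\eta/2$.

Suppose that $\mu(\A\vee\B)\ge1-\xi$, and that some $v$ has $\partial_v\A>\theta|\A|$ and $\partial_v\B>\theta|\B|$. The down-set $\A'\ce\{X:X+v\in\A\}\subseteq\A$ has size at most $(1-\theta)|\A|$. Define $\B'$ in the same way. The family $(\A'\vee\B)\cup(\A\vee\B')$ contains every $X$ with $X+v\in\A\vee\B$, so it has density at least $1-2\xi$. By Lemma~\ref{lem:HK}, one of $\A'\vee\B$ and $\A\vee\B'$ has density at least $1-\sqrt{2\xi}$. Replace $(\A,\B)$ by the corresponding pair, and repeat for as long as possible.

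After $j$ steps we would have $|\A||\B|<2^{|V|-1}\le|\A\vee\B|$, so the process stops earlier. Apply Lemma~\ref{lem:exchange} to the final pair, with $\alpha=\theta|\A|$ and $\beta=\theta|\B|$. We get
\[
(1-\eta/2)2^{|V|}\le|\A\vee\B|\le|\A\cap2^S||\B\cap2^T|+2\theta|\A||\B|.
\]
The last term is at most $(\eta/2)2^{|V|}$, and the final families are contained in the original ones.
\end{proof}

For the rest of the section, consider a sequence of saturated families $\G$, with $n\to\infty$ and $|\G|\le c_{n+1}$, which are not of the form $\mathcal L(S,T)$. By Lemma~\ref{lem:constr}, it suffices to show that for large $n$, either $\G$ is a copy of $\G_{\rm even}$ or $|\G|\ge c_{n+1}-7$. We may pass to subsequences freely.

Call a partition $[n]=S\cup T$ \emph{good} if $\G$ contains a $1-o(1)$ proportion of each of $2^S$ and $2^T$. Since $\delta(\G)=|\G|$ by \eqref{eq:dual}, Lemma~\ref{lem:cubes} provides a good partition. Fix one, and let $q\ce2^{\min\{|S|,|T|\}}$. The size bound forces $|S|$ and $|T|$ to differ by at most two, and in each of the three cases
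\[
2^{|S|}+2^{|T|}+q=c_{n+1}.
\]
Hence the family $\M$ of members of $\G$ meeting both $S$ and $T$ satisfies
\begin{equation}\label{eq:M}
|\M|\le(1+o(1))q.
\end{equation}
As $\G$ contains more than half of $2^T$, we have $T\in\G\vee\G$, so $S\notin\G$. Likewise $T\notin\G$.

\begin{definitionstar}
For $s\in S$, define down-sets on $T$ by
\begin{gather*}
\D_s\ce\{F\subseteq T:F+s\in\G\},\qquad\E_s\ce\bigcup_{s'\in S-s}\D_{s'},\\
\U_s\ce\{\es\}\cup\{F\subseteq T:F\cup(S-s-s')\in\G\text{ for some }s'\in S-s\}.
\end{gather*}
Put $d_s\ce\mu(\D_s)$, $e_s\ce\mu(\E_s)$, $h_s\ce|\U_s|-1$ and $\beta_S\ce\sum_{s\in S}|\D_s|/q$. Call $s$ \emph{bad} if $S-s\notin\G$, and \emph{heavy} if $\D_s$ contains a set of size $|T|-2$. We make the same definitions with $S$ and $T$ exchanged.
\end{definitionstar}

Some element is bad, as otherwise $\G$ contains, and hence equals, $\mathcal L(S,T)$. A heavy element $s$ has $d_s\ge1/4$. It is also bad: all pairs in $T$ belong to $\G$, so $T+s\in\G\vee\G$. If $\{t\}\in\U_s$, then $t$ is heavy. Finally, by \eqref{eq:M},
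\begin{equation}\label{eq:beta}
\beta_S+\beta_T\le1+o(1),\qquad\text{while}\qquad\beta_S\ge d_s+e_s\quad\text{for all }s\in S.
\end{equation}

\begin{lemma}\label{lem:bad}
For any good partition, the following hold uniformly over bad elements $s\in S$, and symmetrically for $T$.
\begin{enumerate}
\item[(i)] $d_s+e_s$ is bounded away from zero.
\item[(ii)] If $h_s=0$, then $d_s+e_s=1+o(1)$ and $2^{|T|}=q$.
\item[(iii)] If $s$ is heavy and $h_s\ge1$, then either $d_s+e_s\ge19/32-o(1)$, or $h_s=2$, $2^{|T|}=q$ and $d_s,e_s=1/4+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take any sequence of bad elements $s$, and drop the subscript $s$. Let $\ell\ce|S|-1$ and $\tau\ce2^{|T|}/q\in\{1,2,4\}$. The \emph{level} of a non-empty $F\in\E$ is the largest size of a set $R\subseteq S-s$ with $R\cup F\in\G$. Levels lie between $1$ and $\ell-1$, and exactly $h$ sets have level $\ell-1$. For $2\le j\le\ell-2$, let $n_j$ be the number of sets of level $j$, and put
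\[
w_j\ce(2^j-2)n_j/q,\qquad g\ce\sum_{j=2}^{\ell-2}w_j.
\]
Let $\rho2^{|T|}$ be the number of unordered pairs of distinct sets whose levels lie in $[2,\ell-2]$ and have sum at least $\ell$.

A set of level $j$ is the intersection with $T$ of at least $2^j-1$ members of $\M$ avoiding $s$. At least $|\D|-1$ members of $\M$ contain $s$. Since $2^{\ell-1}\ge q/4$, inequality~\eqref{eq:M} gives
\begin{equation}\label{eq:budget}
\tau(d+e)+h/4+g\le1+o(1).
\end{equation}

Let $F\subseteq T$ with $T\sm F\notin\D$. By \eqref{eq:dual}, the set $(S-s)\cup F$ is a disjoint union of two members of $\G$. Both meet $S-s$, since $s$ is bad. So either $F\in\E\vee\U$, or $F$ is the union of a pair counted by $\rho$. Therefore
\begin{equation}\label{eq:cover}
1\le d+\mu(\E\vee\U)+\rho\le d+(h+1)e+\rho.
\end{equation}

We next show, with $w_{\ell/2}\ce0$ for odd $\ell$, that
\begin{equation}\label{eq:rho}
\rho\le\tfrac23g^2+\tfrac43w_2w_{\ell-2}+\tfrac13w_{\ell/2}^2+o(1)\le g^2+o(1).
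\end{equation}
Let $\lambda_{ij}\ce2^{\ell+1}/((2^i-2)(2^j-2))$. As $q^2\le2^{\ell+1}2^{|T|}$, pairs with levels $i<j$ contribute at most $\lambda_{ij}w_iw_j$ to $\rho$, and pairs with both levels $j$ contribute at most $\lambda_{jj}w_j^2/2$. Group the levels into blocks $\{i,\ell-i\}$. In the estimates below we suppress errors in the coefficients which are uniformly $o(1)$; this is harmless as $g$ is bounded.

A contributing pair of levels $i,j$ from different blocks has $i+j>\ell$ and $i,j\ge3$, so $\lambda_{ij}\le4/3$. Inside the block with $i\le j=\ell-i$, the contribution is at most
\[
\begin{array}{ll@{\qquad\qquad}ll}
4w_iw_j&\text{if }i=2,&\frac83w_iw_j&\text{if }3\le i\le\ell/3,\\[3pt]
2w_iw_j+\frac12w_j^2&\text{if }\ell/3<i<\ell/2,&w_i^2&\text{if }i=\ell/2.
\end{array}
\]
For $3\le i<\ell/2$ this is at most $\frac23(w_i+w_j)^2$, and for $i=2$ it is at most $\frac23(w_i+w_j)^2+\frac43w_iw_j$. Summing proves \eqref{eq:rho}.

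Now pass to a subsequence on which $h$ and $\tau$ are constant and $d,e,g,\rho,w_2,w_{\ell/2}$ converge. In the numerical relations below, these letters denote the limits.

(i) Suppose $d=e=0$. Then $\rho\ge1$ by \eqref{eq:cover}, while $g\le1$ and $w_2\le2\tau e=0$. So \eqref{eq:rho} forces $g=w_{\ell/2}=1$, and pairs involving any other level contribute $o(1)$ to $\rho$. Let $\K$ be the down-set consisting of $\es$ and the sets of level at least $\ell/2$. The derivation of \eqref{eq:cover} shows that $\mu(\K\vee\K)=1-o(1)$. Also
\[
|\K|\le(1+o(1))q2^{-\ell/2}\le(\sqrt2+o(1))2^{|T|/2}.
\]
But Lemma~\ref{lem:cubes}, applied with $\A=\B=\K$, gives $|\K|\ge(2-o(1))2^{|T|/2}$, a contradiction.

(ii) We have $\tau(d+e)+g\le1\le d+e+g^2$, and $g<1$ by (i). So $g=0$, $d+e=1$ and $\tau=1$.

(iii) Here $d\ge1/4$. If $h\ge3$, then \eqref{eq:budget} gives $d=1/4$ and $e=g=0$, contradicting \eqref{eq:cover} and \eqref{eq:rho}.

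If $h=1$, then $d+e+g\le3/4$ and $1\le d+2e+g^2$. Thus $e\ge1/4+g-g^2\ge1/4$, so $g\le1/4$, and $2(d+e)\ge1+d-g^2\ge19/16$.

If $h=2$, then $\U=\{\es,\{t_1\},\{t_2\}\}$ for some $t_1,t_2$. Of the four sets with a given intersection with $T-t_1-t_2$, at most two lie in $(\E\vee\U)\sm\E$. So $\mu(\E\vee\U)\le\mu(\E)+1/2$, and $\tau(d+e)+g\le1/2\le d+e+g^2$. Hence $g=0$, $d+e=1/2$ and $\tau=1$. Now $1\le d+3e$ and $d\ge1/4$ give $d=e=1/4$.
\end{proof}

\begin{claim}\label{clm:even}
If some heavy element $v$ has $h_v\ge1$, then $\G$ is a copy of $\G_{\rm even}$.
\end{claim}

\begin{proof}
The down-set $\U_v$ contains a singleton, so both $S$ and $T$ have heavy elements. By \eqref{eq:beta} and Lemma~\ref{lem:bad}(ii) and (iii), we get $\beta_S,\beta_T=1/2+o(1)$, and every heavy element satisfies the second alternative of (iii). In particular $|S|=|T|$, and each side has exactly two heavy elements, say $s_1,s_2$ and $t_1,t_2$. Moreover, $\{t_j\}\in\U_{s_i}$ and $\{s_i\}\in\U_{t_j}$ for all $i,j$.

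Since $d_{t_j}<3/8$, the down-set $\D_{t_j}$ contains only one set of size $|S|-2$. This set avoids both $s_1$ and $s_2$, so it is $P\ce S-s_1-s_2$. Every $s\in P$ therefore has $h_s=0$, and is not bad by Lemma~\ref{lem:bad}(ii). Thus $\G$ contains $P+t_1$, $P+t_2$ and all sets $S-s$ with $s\in P$. The same argument applies to $Q\ce T-t_1-t_2$. So $\G\supseteq\G_{\rm even}$, and equality holds by Lemma~\ref{lem:constr}.
\end{proof}

We may now assume that every heavy element $v$ has $h_v=0$, and we must prove $|\G|\ge c_{n+1}-7$. Some bad element $v$ has $h_v=0$: take a heavy element if there is one, and any bad element otherwise. Say $v\in S$. By Lemma~\ref{lem:bad}(ii) and \eqref{eq:beta}, we have $q=2^{|T|}$, $\beta_S=1+o(1)$ and $\beta_T=o(1)$. By Lemma~\ref{lem:bad}(i), no element of $T$ is bad, and so none is heavy. Hence $h_s=0$ for all $s\in S$.

All proper subsets of $T$ are in $\G$, so every $X\in\M$ has $S\sm X\notin\G$. In particular, all elements of $X\cap S$ are bad.

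\begin{claim}\label{clm:few}
Either $|\G|\ge c_{n+1}-7$, or some $a\in S$ has $d_a=1-o(1)$.
\end{claim}

\begin{proof}
Let $B$ be the set of bad elements, and let $s\in B$ minimize $d_s$.

Suppose that $|B|\le2$. If $T\sm F\notin\D_s$, then $(S-s)\cup F$ is a disjoint union of two members of $\G$ which meet $S-s$. One of them avoids $B$ and so lies in $S$. Thus $F\in\E_s$. It follows that $|\D_s|+|\E_s|\ge q$, and $|\M|\ge q-2$.

Every set in $2^S\sm\G$ contains $S\sm B$. If there were four such sets, then $|B|=2$ and $S\sm B\notin\G$. No set $(S\sm B)\cup F$ with $\es\ne F\subseteq T$ would then be in $\G\vee\G$. By \eqref{eq:dual} we would have $B\cup F\in\G$ for all $F\subsetneq T$, contradicting \eqref{eq:M}. So there are at most three, and
\[
|\G|\ge(2^{|S|}-3)+(q-2)+(q-2)=c_{n+1}-7.
\]

Suppose now that $|B|\ge3$. By Lemma~\ref{lem:bad}(ii) and $\beta_S=1+o(1)$,
\[
e_s=\sum_{v\in S-s}d_v-o(1)\ge\frac23-o(1).
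\]
Split $S-s$ into any two parts, and let $m_1,m_2$ be the sums of $d_v$ over the parts. The two corresponding unions of the $\D_v$ then have densities $m_1-o(1)$ and $m_2-o(1)$, and their intersection has density $o(1)$. By Lemma~\ref{lem:HK}, $m_1m_2=o(1)$.

Let $a\in S-s$ maximize $d_a$. If $d_a<1/4$, we could arrange $1/8\le m_1\le3/8$, which is impossible. So $d_a\ge1/4$, and taking $\{a\}$ as one part gives $\sum_{v\in S-s-a}d_v=o(1)$. As there is a third bad element, also $d_s=o(1)$. Hence $d_a=1-o(1)$.
\end{proof}

It remains to treat the case $d_a=1-o(1)$. Put $P\ce S-a$ and $Q\ce T$. Call a member of $\G$ \emph{crossing} if it meets both $P$ and $Q$. By \eqref{eq:M}, the number $\kappa$ of crossing members is $o(q)$. The partition $(P,Q+a)$ is also good, and with respect to it every $v\in P$ has $d_v+e_v=o(1)$. Using Lemma~\ref{lem:bad}(i) for this partition, we conclude that $\G$ contains all proper subsets of $P$ and of $Q$, but neither $P$ nor $Q$. Define
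\[
\R\ce\{R\subseteq P:(P\sm R)+a\notin\G\},\qquad\R'\ce\{R\subseteq Q:(Q\sm R)+a\notin\G\}.
\]
These are non-empty down-sets of density $o(1)$. Writing $r$ and $r'$ for their sizes, we have
\[
|\G|=(2^{|P|+1}-1-r)+(2^{|Q|+1}-1-r')-2+\kappa=c_{n+1}-4-r-r'+\kappa.
\]
So the following claim completes the proof of Theorem~\ref{thm:gap}.

\begin{claim}
$\kappa\ge r+r'-3$.
\end{claim}

\begin{proof}
The facts just listed are symmetric in $P$ and $Q$, so assume $r\ge r'$. Every crossing member $Y$ has $Y\cap Q\in\R'$, since $Y$, $P\sm Y$ and $(Q\sm Y)+a$ cover $[n]$. Thus if $r'=1$, there are no crossing members. Then $R\cup Q\notin\G\vee\G$ for all non-empty $R\subseteq P$, so $r=1$ by \eqref{eq:dual}, and the claim holds.

Let $r'\ge2$ and $\{t\}\in\R'$. Suppose that $R\in\R$ and $R+t\notin\G$. By \eqref{eq:dual}, the set $(P\sm R)\cup(Q-t+a)$ is a disjoint union of some $X,Y\in\G$, say with $a\in X$. Neither $(P\sm R)+a$ nor $Q-t+a$ is in $\G$, so $Y$ is crossing. Hence $Y\cap Q$ is a non-empty member of $\R'$ avoiding $t$. If $r'=2$, this is impossible. In that case $R+t\in\G$ for all $R\in\R$, and $\kappa\ge r-1$ as required.

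Let $r'\ge3$. The set $X$ above also meets $Q$, as otherwise $Q-t\in\R'$, contrary to $\mu(\R')=o(1)$. So $P\sm R$ lies in the down-set
\[
\V\ce\{V\subseteq P:V\cup(Q-t)\text{ is a disjoint union of two members of $\G$, each meeting }Q\}.
\]
We show that $\mu(\V)=o(1)$. Let $k(V)$ count the crossing members whose intersection with $P$ is $V$. For $V\in\V$, let $V_1,V_2$ be the intersections of the two members with $P$. If one of them is empty, then $V=\es$ or $k(V)\ge1$, which accounts for at most $\kappa+1$ sets $V$. Otherwise, if the two members have $i$ and $j$ elements in $Q$, then
\[
k(V_1)k(V_2)\ge(2^i-1)(2^j-1)\ge2^{|Q|-3}.
\]
There are at most $\kappa^2/2^{|Q|-3}$ such pairs $(V_1,V_2)$. So $|\V|=o(q)$, as stated.

The family $\{R\subseteq P:P\sm R\in\V\}$ is closed under taking supersets. By Lemma~\ref{lem:HK}, it contains only $o(r)$ members of $\R$. Hence each singleton $\{t\}\in\R'$ gives at least $(1-o(1))r-1$ crossing members $R+t$. If $\R'$ has at least three singletons, then $\kappa\ge(3-o(1))r-3\ge r+r'-3$. Otherwise it has exactly two, so $r'\le4$ and $(1-o(1))r\ge r'-1$. Then $\kappa\ge(2-o(1))r-2\ge r+r'-3$.
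\end{proof}

\end{document}
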